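\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Be{\operatorname{Be}}
\newcommand\dtv{d_{\mathrm{TV}}}
\newcommand\cont{\vartriangleleft}
\newcommand\pp{\mathbf p}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf 1}

\begin{document}

\title[Equivalence and contiguity: a short proof]
{A short proof of Janson's criteria for asymptotic equivalence and contiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Janson gave conditions for two arrays of independent indicator variables,
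such as the edges of two inhomogeneous random graphs, to be asymptotically
equivalent or contiguous. They are necessary and sufficient for fixed
probabilities, and sufficient for random probabilities.

We obtain all the sufficiency statements from one inequality, which is proved
by estimating a variance. Two explicit events give necessity.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Two random graph models often differ only by a small change in the edge
probabilities. One would then like to move results from one model to the
other without proving them again, and the following two notions make this
possible. Limits are taken as $n\to\infty$ unless we say otherwise.

\begin{definition}
Let $P_n$ and $Q_n$ be probability measures on a common measurable space,
which may depend on $n$, and let $(A_n)$ range over all sequences of
measurable sets.
\begin{enumerate}
\item $P_n\cong Q_n$ (\emph{asymptotic equivalence}) means that always
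$P_n(A_n)-Q_n(A_n)\to0$.
\item $P_n\cont Q_n$ (\emph{contiguity}) means that $Q_n(A_n)\to0$ implies
$P_n(A_n)\to0$.
\end{enumerate}
For random variables, the symbols refer to their distributions.
\end{definition}

Thus $P_n\cong Q_n$ if and only if $\dtv(P_n,Q_n)\to0$, where
\[
 \dtv(P,Q):=\sup_A|P(A)-Q(A)|=\sup_A\bigl(P(A)-Q(A)\bigr).
\]

Janson \cite{Janson} characterized both relations for vectors of independent
indicators, and extended the sufficiency to indicators with random
probabilities. His proof has three parts. Asymptotic equivalence is treated by
comparing the total variation and Hellinger distances, with a martingale
argument for infinite products. The contiguity criterion is taken from
Oosterhoff and van Zwet \cite{OZ}, who use truncation and moment bounds to show
that the likelihood ratios are tight; \cite{Janson} adds a sketch of
sufficiency by second moments. Finally, for random probabilities, uniform
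versions of both results are deduced by contradiction. In the case of
contiguity the probabilities are then modified twice, with a coupling each
time, so that the uniform version applies.

Here the three sufficiency arguments are replaced by the single inequality
\eqref{main}. We cap the likelihood ratio of each coordinate and bound the
\emph{variance} of the product. Using the variance rather than a raw moment
lets the same estimate give asymptotic equivalence when it is small and
contiguity when it is bounded. The estimate is explicit and places no
restriction on the ratios of the probabilities, so the random case follows by
taking an expectation. No tightness criterion, uniformity lemma, modified
model, coupling or martingale is needed.

The ingredients are classical. Truncating the coordinate ratios goes back at
least to \cite{OZ}, and the Cauchy--Schwarz step is a centred form of the one
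in Janson's sketch. The two events used for necessity are the standard ones,
and we claim no novelty for them. What we add is the inequality \eqref{main}
and the resulting common proof of the sufficiency statements.

We state the results in Section~\ref{Sresults} and illustrate them in
Section~\ref{Sex}. Section~\ref{Smore} contains some elementary bounds and
Section~\ref{Spf} the proofs. These two sections use no result from the works
cited.

\begin{remark}
Contiguity can also be approached through Hellinger integrals of order
$\alpha$, at the cost of a further limit in $\alpha$; see \cite{LV} and
\cite[Chapter V]{JS}. Recently, Smirnov \cite{Smirnov} and Avital, Kontorovich,
Vershynin and Zou \cite{AKVZ} determined the total variation distance between
product measures within constant factors. This is finer information than is
needed for asymptotic equivalence, but the distance alone does not decide
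contiguity.
\end{remark}

\section{Results}\label{Sresults}

For $1\le N\le\infty$ and $\pp=(p_i)\in[0,1]^N$, let $\Be(\pp)$ be the product
of the Bernoulli distributions $\Be(p_i)$, a measure on $\{0,1\}^N$. If $\pp$
is random, $X\sim\Be(\pp)$ means that this is the conditional distribution of
$X$ given $\pp$.

\begin{definition}
For $p,p'\in[0,1]$, put
\[
 \rho(p,p'):=\bigl(\sqrt p-\sqrt{p'}\bigr)^2
 +\bigl(\sqrt{1-p}-\sqrt{1-p'}\bigr)^2 .
\]
For $\pp,\pp'\in[0,1]^N$ and $C\ge1$, put $q_i:=1-p_i$, $q_i':=1-p_i'$ and
\begin{equation}\label{ST}
 S:=\sum_i\rho(p_i,p_i'),
 \qquad
 T(C):=\sum_{i:\,p_i>Cp_i'}p_i+\sum_{i:\,q_i>Cq_i'}q_i .
\end{equation}
\end{definition}

In the next two theorems, $1\le N(n)\le\infty$, the vectors $\pp_n$ and
$\pp_n'$ lie in $[0,1]^{N(n)}$, and $S_n$ and $T_n(C)$ are the corresponding
sums \eqref{ST}. Further, $X_n\sim\Be(\pp_n)$ and $X_n'\sim\Be(\pp_n')$. These
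are Theorems 2.2 and 2.9 of \cite{Janson}; part (ii) of the first is due to
Oosterhoff and van Zwet \cite{OZ}.

\begin{theorem}\label{T1}
Suppose that $\pp_n$ and $\pp_n'$ are deterministic.
\begin{enumerate}
\item $X_n\cong X_n'$ if and only if $S_n\to0$.
\item $X_n\cont X_n'$ if and only if $S_n=O(1)$ and
\begin{equation}\label{tail}
 \lim_{C\to\infty}\limsup_{n\to\infty}T_n(C)=0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Suppose that $\pp_n$ and $\pp_n'$ are random, with any joint distribution.
\begin{enumerate}
\item If $S_n=o_p(1)$, then $X_n\cong X_n'$.
\item If $S_n=O_p(1)$ and, for every $\eps>0$,
\begin{equation}\label{tailp}
 \lim_{C\to\infty}\limsup_{n\to\infty}\P\bigl(T_n(C)>\eps\bigr)=0,
\end{equation}
then $X_n\cont X_n'$.
\end{enumerate}
\end{theorem}

\begin{remark}
As usual, $o_p(1)$ denotes convergence to $0$ in probability. When
$N(n)=\infty$ the sum $S_n$ may be infinite, and finitely many such $n$ cannot
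affect contiguity. Accordingly, $S_n=O(1)$ is read as $\limsup_n S_n<\infty$,
and $S_n=O_p(1)$ as $\lim_{K\to\infty}\limsup_n\P(S_n>K)=0$.
\end{remark}

Sufficiency in both theorems comes from the following bound for a single pair
of measures.

\begin{theorem}\label{T3}
Let $P=\Be(\pp)$ and $Q=\Be(\pp')$, where $\pp,\pp'\in[0,1]^N$ are
deterministic, $N\le\infty$ and $S<\infty$. For every $C\ge1$ and every
measurable $A\subseteq\{0,1\}^N$,
\begin{equation}\label{main}
 P(A)-Q(A)\le T(C)+\sqrt{\bigl(e^{4CS}-1\bigr)Q(A)} .
\end{equation}
\end{theorem}

\section{Examples}\label{Sex}

\begin{example}
Let $G_n$ and $G_n'$ be random graphs on $\{1,\dots,n\}$ with independent
edges, present with probabilities $p_{ij}$ and $p_{ij}'$ respectively. Suppose
that $p_{ij}\le\frac12$ and $p_{ij}-p_{ij}^2\le p_{ij}'\le p_{ij}$. This covers
the common choices $p_{ij}'=1-e^{-p_{ij}}$ and $p_{ij}'=p_{ij}/(1+p_{ij})$.
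Put $\sigma_n:=\sum_{i<j}p_{ij}^3$. Then $T_n(2)=0$, and $S_n\le2\sigma_n$
because $\rho(p,p')\le(p-p')^2/(p(1-p))$ for $0<p<1$. Hence, for every set $A$
of graphs,
\[
 \P(G_n\in A)-\P(G_n'\in A)
 \le\sqrt{\bigl(e^{16\sigma_n}-1\bigr)\P(G_n'\in A)} .
\]
The same argument applies with the two graphs interchanged. They are therefore
asymptotically equivalent if $\sigma_n\to0$ and mutually contiguous if
$\sigma_n=O(1)$; compare \cite[Corollary 2.13]{Janson}.
\end{example}

\begin{example}
The term $T(C)$ cannot be removed from \eqref{main}. As in
\cite[Remark 2.6]{Janson}, take $N=n$, $p_i=n^{-1}$ and $p_i'=n^{-2}$. Then
$S\le2$. However, the event $A$ that some coordinate equals $1$ has
$P(A)\ge1-e^{-1}$ and $Q(A)\le1/n$.
\end{example}

\section{More on product measures}\label{Smore}

Fix deterministic $\pp,\pp'\in[0,1]^N$ and $C\ge1$. Let $P=\Be(\pp)$ and
$Q=\Be(\pp')$ have marginals $P_i$ and $Q_i$, and write
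\begin{equation}\label{rhoi}
 \rho_i:=\rho(p_i,p_i')
 =\sum_{a=0}^1\Bigl(\sqrt{P_i(a)}-\sqrt{Q_i(a)}\Bigr)^2
 =2-2\sum_{a=0}^1\sqrt{P_i(a)Q_i(a)} .
\end{equation}
Define the events
\[
 B_i:=\{x\in\{0,1\}^N:P_i(x_i)>CQ_i(x_i)\},
 \qquad B:=\bigcup_iB_i ,
\]
and note that $T(C)=\sum_iP(B_i)$. The following facts are well known.

\begin{lemma}\label{L}
With the convention $e^{-\infty}=0$:
\begin{enumerate}
\item $1-e^{-T(C)}\le P(B)\le T(C)$ and $Q(B)\le T(C)/C$.
\item $T(C)\le4S$ if $C\ge4$.
\item $\dtv(P,Q)\ge1-e^{-S/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): By independence, $1-P(B)=\prod_i(1-P(B_i))\le e^{-T(C)}$. The other two
inequalities are union bounds, since $Q(B_i)\le P(B_i)/C$.

(ii): If $u>4v\ge0$, then $u\le4(\sqrt u-\sqrt v)^2$. Apply this to each term
of $T(C)$.

(iii): If $N<\infty$, the event $A:=\{x:P(x)>Q(x)\}$ satisfies
\begin{align*}
 1-P(A)+Q(A)&=\sum_x\min\{P(x),Q(x)\}\le\sum_x\sqrt{P(x)Q(x)}\\
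 &=\prod_i(1-\rho_i/2)\le e^{-S/2},
\end{align*}
by \eqref{rhoi}. If $N=\infty$, apply this to the first $m$ coordinates and
let $m\to\infty$.
\end{proof}

\section{Proofs}\label{Spf}

\begin{proof}[Proof of Theorem~\ref{T3}]
Suppose first that $N<\infty$. In this proof, means and variances are taken
under $Q$. Put
\[
 W_i(x):=\min\Bigl\{\frac{P_i(x_i)}{Q_i(x_i)},\,C\Bigr\},
 \qquad W:=\prod_iW_i ,
\]
with $W_i(x):=0$ if $Q_i(x_i)=0$. The $W_i$ are independent, with means
$m_i\in[0,1]$ and variances
\[
 v_i\le\E(W_i-1)^2\le4C\E\bigl(\sqrt{W_i}-1\bigr)^2\le4C\rho_i .
\]
The second inequality holds because $\sqrt{W_i}+1\le2\sqrt C$. The third
follows from \eqref{rhoi}, because capping a ratio at $C\ge1$ can only move its
square root closer to $1$. Hence
\begin{equation}\label{var}
 \Var W=\prod_i(m_i^2+v_i)-\prod_im_i^2
 \le\prod_i(1+v_i)-1\le e^{4CS}-1,
\end{equation}
where the first inequality is seen by multiplying out and using $m_i\le1$.

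For $x\notin B$ we have $P(x)=W(x)Q(x)$; if some $Q_i(x_i)=0$, then both sides
vanish. Since $\E W\le1$, the Cauchy--Schwarz inequality gives
\begin{align*}
 P(A)-P(B)\le\E(W\one_A)
 &\le Q(A)+\E\bigl((W-\E W)\one_A\bigr)\\
 &\le Q(A)+\sqrt{\Var(W)\,Q(A)} .
\end{align*}
Together with \eqref{var} and $P(B)\le T(C)$, this proves \eqref{main}.

Now let $N=\infty$. Partial sums in \eqref{ST} are at most the full sums, so
\eqref{main} holds on the algebra of events that depend on finitely many
coordinates. The inequality is preserved under monotone limits of $A$. By the
monotone class theorem, it holds for every measurable $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $P_n:=\Be(\pp_n)$ and $Q_n:=\Be(\pp_n')$. These are random measures with
$\E P_n(A)=\P(X_n\in A)$ and $\E Q_n(A)=\P(X_n'\in A)$. Fix $K,\eps>0$ and
$C\ge1$. Bound $P_n(A)-Q_n(A)$ by \eqref{main} when $S_n\le K$ and
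$T_n(C)\le\eps$, and by $1$ otherwise. Taking expectations and using
$\E\sqrt{Q_n(A)}\le\sqrt{\E Q_n(A)}$, we obtain
\begin{multline}\label{mean}
 \P(X_n\in A)-\P(X_n'\in A)
 \le\P(S_n>K)+\P\bigl(T_n(C)>\eps\bigr)\\
 +\eps+\sqrt{\bigl(e^{4CK}-1\bigr)\P(X_n'\in A)} .
\end{multline}

(i): Take $C=4$ and $\eps=4K$. By Lemma~\ref{L}(ii), each of the first two
terms on the right of \eqref{mean} is at most $\P(S_n>K)$, which tends to $0$.
Thus
\[
 \limsup_{n\to\infty}\dtv(X_n,X_n')\le4K+\sqrt{e^{16K}-1},
\]
and we let $K\to0$.

(ii): If $\P(X_n'\in A_n)\to0$, then \eqref{mean} gives
\[
 \limsup_{n\to\infty}\P(X_n\in A_n)
 \le\limsup_{n\to\infty}\P(S_n>K)
 +\limsup_{n\to\infty}\P\bigl(T_n(C)>\eps\bigr)+\eps .
\]
Let $K\to\infty$ and $C\to\infty$, and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Sufficiency in both parts is the deterministic case of Theorem~\ref{T2}, so
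only necessity remains. Let $P_n$ and $Q_n$ be the distributions of $X_n$ and
$X_n'$.

(i): If $\dtv(P_n,Q_n)\to0$, then $S_n\to0$ by Lemma~\ref{L}(iii).

(ii): Suppose that $P_n\cont Q_n$. The same then holds along every subsequence,
since we may take $A_n=\emptyset$ for the other $n$.

If $S_n\to\infty$ along a subsequence, then Lemma~\ref{L}(iii) yields events
with $P_n(A_n)\to1$ and $Q_n(A_n)\to0$ along it, which is impossible. Hence
$S_n=O(1)$.

If \eqref{tail} fails, then, as $T_n(C)$ is non-increasing in $C$, there are
$\eps>0$ and $n_1<n_2<\dots$ with $T_{n_k}(k)>\eps$. Let $A_{n_k}$ be the event
$B$ of Section~\ref{Smore} for $P_{n_k}$, $Q_{n_k}$ and $C=k$. For $k\ge4$,
parts (i) and (ii) of Lemma~\ref{L} give
\[
 P_{n_k}(A_{n_k})\ge1-e^{-\eps},
 \qquad
 Q_{n_k}(A_{n_k})\le4S_{n_k}/k .
\]
The last bound tends to $0$ as $k\to\infty$, which again contradicts
contiguity.
\end{proof}

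\begin{remark}
The proofs of Theorems \ref{T1} and~\ref{T3} do not need the coordinates to be
two-valued. For marginals $P_i$ and $Q_i$ on arbitrary measurable spaces,
replace the point masses by densities $f_i$ and $g_i$ with respect to
$\mu_i:=P_i+Q_i$, and sums over points by integrals. Then
\[
 S=\sum_i\int\bigl(\sqrt{f_i}-\sqrt{g_i}\bigr)^2\,d\mu_i,
 \qquad
 T(C)=\sum_iP_i(f_i>Cg_i),
\]
and the same argument gives the contiguity criterion of \cite{OZ} for general
product measures.
\end{remark}

\end{document}
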